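\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\newcommand{\B}{\mathcal{B}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}

\begin{document}

\title{Near-Optimal Bounds on the Anti-Ramsey Numbers of Hypergraph Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many colors can be used on the triples of an $n$-set if no four points span three colors? This is the $3$-uniform version of the rainbow triangle problem of Erd\H{o}s, Simonovits and S\'os. Earlier bounds have leading terms $4n^2/21$ and $5n^2/21$. We prove that the answer is $(c+o(1))n^2$ for a constant $c$ with $0.1909<c<0.1912$, so neither earlier coefficient is the right one. For $r$-sets, we show that the corresponding maximum equals the size of an optimal constant-weight code of distance four up to a factor $1+O(1/r)$, uniformly in $n\ge 2r$. This gives an asymptotic formula whenever $r\to\infty$ and $r=o(n)$.
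\end{abstract}

\begin{IEEEkeywords}
anti-Ramsey numbers, Gallai colorings, packing designs, constant-weight codes.
\end{IEEEkeywords}

\section{Introduction}

A coloring of the $r$-subsets of an $n$-set is {\em admissible} if at most two colors appear inside each $(r+1)$-subset. Equivalently, it has no rainbow copy of the {\em $r$-uniform triangle}, the hypergraph with three edges on $r+1$ points. The largest number of colors in an admissible coloring is the {\em anti-Ramsey number} of this hypergraph, and we denote it by $g_r(n)$. For $r=3$ the forbidden hypergraph is the tetrahedron with one face removed, usually written $K_4^{(3)-}$ or $F_4$.

The case $r=2$ is classical. Gallai \cite{Gallai} described the structure of colorings without rainbow triangles (see also \cite{GS04}), and Erd\H{o}s, Simonovits and S\'os \cite{ESS} showed that $g_2(n)=n-1$ in the paper that founded anti-Ramsey theory.

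Much less is known for triples, where Gallai's theorem appears to have no direct analogue \cite{LT}. Budden and Stiles \cite{BS} gave a linear lower bound on $g_3(n)$ and an upper bound with leading term $n^2/4$. Chi and Yuan \cite{CY} showed that the growth is quadratic. They constructed colorings with $(4/21+o(1))n^2$ colors for infinitely many $n$, and lowered the coefficient in the upper bound to $5/21$ by applying Gallai's theorem to the links of points. These two coefficients differ by $25\%$.

A related problem was studied by Dukes \cite{Dukes}. A family of sets is {\em $2$-laminar} if any two members with two common points are nested. Dukes showed that the largest such family on $n$ points has between $(0.3818-o(1))\binom n2$ and $(0.3821+o(1))\binom n2$ members of size at least three. His construction by nested planes carries over to colorings, and our lower bound is obtained in this way. His upper bound does not carry over, because an admissible coloring need not come from a $2$-laminar family.

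This paper contains three results.
\begin{enumerate}
\item[(i)] For each $r\geq 3$, the ratio $g_r(n)/\binom{n}{r-1}$ converges as $n\to\infty$.
\item[(ii)] For triples,
\[0.190901\ldots=\frac{449}{2352}\le \lim_{n\to\infty}\frac{g_3(n)}{n^2}\le \frac{803}{4200}=0.191190\ldots.\]
\item[(iii)] For $r\geq 3$ and $n\ge 2r$, the number $g_r(n)$ is within a factor $1+14/(r+1)$ of the maximum size of a code of length $n$, weight $r$ and distance four. In particular, $g_r(n)\sim\binom nr/n$ if $r\to\infty$ and $r=o(n)$.
\end{enumerate}
The main result is the upper bound in (ii). We do not find the exact value of the limit, but the two bounds differ by less than $0.16\%$.

Section~\ref{pre} fixes notation and recalls the facts that we use. Section~\ref{lower} builds colorings from packings, which gives (i) and the lower bound in (ii). Section~\ref{upper} proves the upper bound in (ii). There we count the colors whose triples are all triangles of a given graph, and bound their number in terms of the size and the clique number of that graph. Section~\ref{large} proves (iii).

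\section{Preliminaries}\label{pre}

The set of $k$-subsets of a finite set $X$ is denoted by $\binom Xk$. We write $xy$ and $xyz$ for $\{x,y\}$ and $\{x,y,z\}$. A graph on $X$ is identified with its edge set $H\subseteq\binom X2$. Thus $|H|$ is its number of edges, and $\omega(H)$ denotes the number of vertices in its largest clique. By a color of a coloring we always mean one that is actually used. For a tuple $\vb=(b_1,\ldots,b_t)$, put
\[\Pi(\vb)=\sum_{i<j}b_ib_j.\]

An admissible coloring of pairs is called a {\em Gallai coloring}. Let $\chi$ be an admissible coloring of $\binom Xr$ and let $S\in\binom{X}{r-2}$. The {\em link} of $S$ gives each pair $yz$ in $X\setminus S$ the color $\chi(S\cup\{y,z\})$. It is a Gallai coloring. The following property is well known.

\begin{lemma}\label{path}
In a Gallai coloring, suppose that the edges of a path $y_0y_1\cdots y_k$, $k\geq 1$, have distinct colors. Then $y_0y_k$ has one of these colors.
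\end{lemma}

\begin{proof}
Let $k\geq 2$. By induction, $y_0y_{k-1}$ has one of the first $k-1$ colors. This differs from the color of $y_{k-1}y_k$, so $y_0y_k$ repeats one of the two.
\end{proof}

In particular, edges of distinct colors never form a cycle, which gives the bound $g_2(n)\le n-1$ of \cite{ESS}.

A $t$-$(n,m,1)$ {\em packing} is a family of $m$-subsets of an $n$-set, called {\em blocks}, no two of which have $t$ points in common. Let $D(n,m,t)$ be the largest possible number of blocks. The maximum size of a binary code of length $n$, constant weight $r$ and distance four is $A(n,4,r)=D(n,r,r-1)$.

\begin{theorem}[R\"odl \cite{Rodl}]\label{rodl}
For fixed $m>t\geq 1$, we have $D(n,m,t)=(1+o(1))\binom nt/\binom mt$ as $n\to\infty$.
\end{theorem}

\begin{theorem}[Graham and Sloane \cite{GS80}, Johnson \cite{Johnson}]\label{gs}
For $1\le r\le n$,
\[\frac1n\binom nr\le A(n,4,r)\le\frac{1}{n-r+1}\binom nr=\frac1r\binom n{r-1}.\]
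\end{theorem}

\section{Colorings from Packings}\label{lower}

\subsection{A substitution construction}

The next proposition is the coloring form of the nested packings of \cite{Dukes}. Packings were also used to produce admissible colorings of triples in \cite{CY}.

\begin{proposition}\label{subst}
If $n>m\ge r\ge 3$, then $g_r(n)\ge D(n,m,r-1)\,g_r(m)+1$.
\end{proposition}

\begin{proof}
Let $\B$ be a largest $(r-1)$-$(n,m,1)$ packing. Color the $r$-subsets of each block admissibly with $g_r(m)$ colors, using disjoint palettes for different blocks. Give all remaining $r$-sets one further color. This color is used, since $r-1$ points of a block and one point outside it do not lie in a common block.

Let $Z$ be an $(r+1)$-set. If $Z$ lies in a block, then it spans at most two colors. Otherwise at most one $r$-subset of $Z$ lies in a block. Indeed, two such subsets share $r-1$ points, so they would lie in the same block, and that block would contain $Z$. Hence $Z$ again spans at most two colors.
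\end{proof}

\begin{example}\label{planes}
Since $g_3(3)=1$, the Fano plane gives $g_3(7)\ge 8$. The affine plane of order seven has $56$ lines of size seven, so $g_3(49)\ge 56\cdot 8+1=449$.
\end{example}

\subsection{Existence of the limit}

\begin{theorem}\label{limit}
For each $r\ge3$,
\[\lambda_r=\lim_{n\to\infty}\frac{g_r(n)}{\binom n{r-1}}\]
exists, is finite, and equals $\sup_{m\ge r}g_r(m)/\binom m{r-1}$.
\end{theorem}

\begin{proof}
Every color appears in the link of some $(r-2)$-set. Hence $g_r(m)\le (m-r+1)\binom m{r-2}\le (r-1)\binom{m}{r-1}$, and the supremum is finite. By Proposition~\ref{subst} and Theorem~\ref{rodl}, the lower limit is at least $g_r(m)/\binom m{r-1}$ for every $m$. The upper limit is at most the supremum.
\end{proof}

By Example~\ref{planes}, we obtain the following.

\begin{corollary}\label{low3}
$\lambda_3\ge 449/1176$.
\end{corollary}

\section{An Upper Bound for Triples}\label{upper}

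In the colorings of Example~\ref{planes}, at least three of the four triples in any $4$-set have the same color. This fails in general. For instance, coloring each triple of integers by its middle element is admissible, and it splits every $4$-set evenly. The argument below makes no assumption on the shape of the color classes.

\subsection{Statement of the bound}

Define $\rho(1)=0$ and $\rho(t)=(8+e_t)/21$ for $t\ge2$, where $e_t$ is given by the table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
t&2&3,4&5&6&7\le t\le15&16\le t\le 69&t\ge70\\ \hline
e_t&-8&-1&-\frac3{10}&-\frac1{15}&0&\frac3{116}&\frac3{100}\\ \hline
\rho(t)&0&\frac13&\frac{11}{30}&\frac{17}{45}&\frac8{21}&\frac8{21}+\frac1{812}&\frac{803}{2100}\\ \hline
\end{array}
\]
The function $\rho$ is nondecreasing.

\begin{theorem}\label{main}
For all $n\ge3$, we have $g_3(n)\le\rho(n)\binom n2\le\frac{803}{2100}\binom n2$.
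\end{theorem}

Together with Theorem~\ref{limit} and Corollary~\ref{low3}, this gives (ii).

\begin{corollary}
$g_3(n)=(c+o(1))n^2$, where $449/2352\le c\le 803/4200$.
\end{corollary}

The values of $\rho$ are chosen to control one recursion. Let $f(1)=0$, and for $b\ge2$ let
\begin{equation}\label{rec}
f(b)=\max\Big\{1+\sum_{i=1}^tf(b_i)+\rho(t)\,\Pi(\vb)\Big\},
\end{equation}
where the maximum is over all $t\ge2$ and all tuples $\vb=(b_1,\ldots,b_t)$ of positive integers with sum $b$.

\begin{lemma}\label{num}
For all $b\ge1$, we have $f(b)\le\rho(b+1)\binom{b+1}2$.
\end{lemma}

The proof is a calculation, which we postpone to Section~\ref{calc}.

\subsection{Merging monochromatic cliques}

We first prove an inequality for a single link.

\begin{lemma}\label{merge}
Let $L_1,\ldots,L_s$ be some of the color classes of a Gallai coloring. Let $L$ be their union, and let $V$ be the set of vertices incident with an edge of $L$. If $k\ge\omega(L)+1$, then
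\[s+\sum_{i=1}^s\rho(\omega(L_i))\,|L_i|\le\rho(k)\,(|V|+|L|).\]
\end{lemma}

\begin{proof}
Put $t_i=\omega(L_i)$, and order the classes so that $2\le t_1\le\cdots\le t_s$. Give each edge of $L_i$ the {\em weight} $\rho(t_i)$. Choose a clique $Q_i$ of $L_i$ with $t_i$ vertices. For $0\le j\le s$, let $\CP_j$ be the partition of $V$ into the connected components of the graph $\binom{Q_1}2\cup\cdots\cup\binom{Q_j}2$. Thus $\CP_0$ consists of singletons.

A shortest path in this graph uses at most one edge from each $\binom{Q_i}2$, so its edges have distinct colors. By Lemma~\ref{path},
\begin{equation}\label{clique}
\binom P2\subseteq L_1\cup\cdots\cup L_j\qquad\text{for every }P\in\CP_j.
\end{equation}
Define the {\em cost} of $P\in\CP_j$ to be the number of $i\le j$ with $Q_i\subseteq P$, plus the total weight of $\binom P2$. We show by induction on $j$ that this cost is at most $f(|P|)$. For $j=0$ it is zero.

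Let $j\geq 1$. All pairs in $Q_j$ belong to $L_j$, so (\ref{clique}) shows that the vertices of $Q_j$ lie in distinct parts of $\CP_{j-1}$. Therefore $\CP_j$ arises by merging exactly $t_j$ parts, of sizes $b_1,\ldots,b_{t_j}$ say, into one part $P$. The other parts keep their costs. There are $\Pi(\vb)$ pairs in $P$ that join two of the old parts. By (\ref{clique}) and the ordering of the classes, each has weight at most $\rho(t_j)$. So the cost of $P$ is at most
\[1+\sum_{i=1}^{t_j}f(b_i)+\rho(t_j)\,\Pi(\vb)\le f(|P|).\]

Finally, each $P\in\CP_s$ is a clique of $L$, so $|P|+1\le k$. By Lemma~\ref{num}, its cost is at most $\rho(k)\big(|P|+\binom{|P|}2\big)$. Each $Q_i$ lies in one part of $\CP_s$, and each edge of $L$ that lies in no part has weight at most $\rho(k)$. Summing over the parts and over these edges proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\chi$ be an admissible coloring of $\binom X3$ with $g_3(n)$ colors, where $|X|=n$. Call two triples {\em adjacent} if they share two points. Any two triples in a $4$-set are adjacent, so giving the connected components of a color class different colors preserves admissibility. Since $\chi$ has the maximum number of colors, every color class is connected.

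Say that a graph $H\subseteq\binom X2$ {\em carries} a color if every triple of that color is a triangle of $H$. Let $m(H)$ be the number of colors carried by $H$. We prove that
\begin{equation}\label{graph}
m(H)\le\rho(\omega(H))\,|H|
\end{equation}
for every $H$, by induction on $|H|$. The theorem is the case $H=\binom X2$.

We may assume that $m(H)>0$. Choose a point $a$ that lies in a triple whose color is carried by $H$. Let $\kappa_1,\ldots,\kappa_s$ be all the colors that are carried by $H$ and appear on a triple through $a$. Put
\[L_i=\{yz:\chi(ayz)=\kappa_i\},\qquad L=L_1\cup\cdots\cup L_s,\]
and let $V$ be the set of vertices incident with an edge of $L$. Since $H$ carries each $\kappa_i$, it contains $L$ and all pairs $ay$ with $y\in V$. Let $R$ consist of the other edges of $H$, and put $k=\omega(H)$. Then
\[|H|=|V|+|L|+|R|\qquad\text{and}\qquad k\ge\omega(L)+1.\]

Let $\kappa$ be any other color carried by $H$. No triple through $a$ has color $\kappa$. If $\chi(xyz)=\kappa$, then admissibility on $\{a,x,y,z\}$ forces
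\[\chi(axy)=\chi(axz)=\chi(ayz).\]
This common color is the same for adjacent triples of color $\kappa$, and hence for all triples of color $\kappa$. If it equals some $\kappa_i$, then $L_i$ carries $\kappa$. Otherwise $R$ carries $\kappa$.

The graphs $L_i$ and $R$ have fewer edges than $H$. By induction, and by Lemma~\ref{merge} applied to the link of $a$,
\begin{align*}
m(H)&\le s+\sum_{i=1}^sm(L_i)+m(R)\\
&\le s+\sum_{i=1}^s\rho(\omega(L_i))\,|L_i|+\rho(k)\,|R|\\
&\le\rho(k)\,(|V|+|L|+|R|)=\rho(k)\,|H|.
\end{align*}
This proves (\ref{graph}).\hfill$\square$

\subsection{Proof of Lemma~\ref{num}}\label{calc}

For $b\le 5$, evaluating (\ref{rec}) gives
\[f(1)=0,\quad f(2)=1,\quad f(3)=2,\quad f(4)=\tfrac{11}3,\quad f(5)=\tfrac{17}3.\]
The last two maxima are attained at $(1,1,2)$ and $(1,2,2)$. In these five cases the lemma holds with equality.

For $e\ge0$, put
\[S_e(b)=(8+e)\binom{b+1}2-21f(b).\]
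Let $\alpha=3/116$ and $\beta=3/100$. It suffices to prove the following for $b\ge6$.
\begin{enumerate}
\item[(A)] If $b\le14$, then $S_0(b)\ge0$.
\item[(B)] If $b\le68$, then $S_\alpha(b)\ge0$.
\item[(C)] $S_\beta(b)\ge1/3$.
\end{enumerate}
We prove the three statements together by induction on $b$, writing $e$ for $0$, $\alpha$ or $\beta$, respectively. Let $\vb=(b_1,\ldots,b_t)$ attain the maximum in (\ref{rec}). Since $\binom{b+1}2=\sum_i\binom{b_i+1}2+\Pi(\vb)$, we have
\begin{equation}\label{S}
S_e(b)+21=\sum_{i=1}^tS_e(b_i)+(e-e_t)\,\Pi(\vb).
\end{equation}

Let $u(x)=S_0(x)$ for $1\le x\le5$, and let $u(6)=0$. The values $u(1),\ldots,u(6)$ are $8,3,6,3,1,0$, so
\begin{equation}\label{u}
u(x)\ge\tfrac34(6-x).
\end{equation}
Put $x_i=\min\{b_i,6\}$, $\vx=(x_1,\ldots,x_t)$ and $N=\sum_ix_i$. Then $6\le N\le b$.

We claim that, for $t\le15$,
\begin{equation}\label{trunc}
S_e(b)+21\ge\sum_{i=1}^tu(x_i)-e_t\,\Pi(\vx)+e\binom{N+1}2.
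\end{equation}
Here $e_t\le0$. If $b_i\le14$, then $S_e(b_i)\ge u(x_i)+e\binom{x_i+1}2$ by (A) or by the definition of $u$. If $b_i\ge15$, then $S_e(b_i)\ge0$, so this inequality fails by at most $21e$. But lowering such a $b_i$ to $6$ reduces $\Pi$ by at least $9(t-1)$, and $9(t-1)(e-e_t)\ge21e$. The last inequality is clear for $t\ge4$, and follows from $e_t\le-1$ for $t\le3$. Hence the right side of (\ref{S}) is at least
\[\sum_iu(x_i)+e\sum_i\binom{x_i+1}2+(e-e_t)\,\Pi(\vx),\]
which proves (\ref{trunc}). We now distinguish three cases.

\vspace{0.2cm} Case 1: $t\le6$. \vspace{0.1cm}

Put $G(\vx)=\sum_iu(x_i)+|e_t|\,\Pi(\vx)$. We show that $G(\vx)\ge21$. Then (\ref{trunc}) gives $S_e(b)\ge21e$, which is enough for all three statements.

If $t=2$, then $\Pi(\vx)\ge N-1\geq 5$, so $G(\vx)\ge40$.

Let $3\le t\le5$. Then $|e_t|(t-1)>3/4$. By (\ref{u}), lowering an entry $x_i\ge3$ to $2$ does not increase $G$. So we may suppose that $j$ entries equal $1$ and the rest equal $2$. Then $G(\vx)=3t+5j+|e_t|\,\Pi(\vx)$. For $t=3$ and $j=0,1,2,3$, this equals $21,22,24,27$. For $t=4,5$, either $j\ge2$ and $3t+5j\ge22$, or $j\le1$ and $\Pi(\vx)$ is at least $18$ and $32$, respectively. In each case $G(\vx)\ge21$.

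Let $t=6$. Raising an entry from $1$ to $2$ changes $G$ by at most $-5+30/15<0$. So we may suppose that $x_i=2+y_i$ with $0\le y_i\le4$. With $Y=\sum_iy_i$, we have $\Pi(\vx)=60+10Y+\Pi(\vy)$, and (\ref{u}) gives
\[G(\vx)\ge22-\frac Y{12}+\frac{\Pi(\vy)}{15}.\]
This is at least $21$ if $Y\le12$. If $Y>12$, then $\Pi(\vy)\ge Y(Y-4)/2\ge4Y$, and it is at least $22$.

\vspace{0.2cm} Case 2: $7\le t\le15$. \vspace{0.1cm}

Now $e_t=0$, and $\sum_iu(x_i)\ge\frac34(42-N)$ by (\ref{u}). Hence (\ref{trunc}) gives
\[S_e(b)\ge\tfrac34(14-N)+\tfrac e2N(N+1).\]
In (A), the right side is nonnegative because $N\le14$. In (B), it equals $\frac3{232}(N-28)(N-29)$, which is nonnegative because $N$ is an integer. In (C), it equals $10.5-0.735N+0.015N^2$, which exceeds $1$ for all real $N$.

\vspace{0.2cm} Case 3: $t\ge16$. \vspace{0.1cm}

This case does not arise in (A). In (B), we have $t\le68$, so $e_t=\alpha$. Also $S_\alpha(b_i)\ge u(x_i)$ for each $i$. By (\ref{S}) and (\ref{u}),
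\[S_\alpha(b)+21\ge\tfrac34(6t-N)\ge\tfrac34(96-68)=21.\]

In (C), the values of $u$ and the induction hypothesis give
\[S_\beta(b_i)\ge\tfrac13+\tfrac23(6-x_i).\]
If $t\ge70$, then (\ref{S}) yields $S_\beta(b)\ge70/3-21>1/3$. If $t\le69$, put $M=x_1+\cdots+x_{16}\le96$. Then $\Pi(\vb)\ge M(M-6)/2$ and $\beta-e_t=\beta-\alpha>1/250$. Therefore
\[S_\beta(b)+21\ge\frac{16}3+\frac23(96-M)+\frac{M(M-6)}{500}.\]
The right side is decreasing for $M\le96$ and exceeds $22$ at $M=96$. This completes the induction.\hfill$\square$

\section{Asymptotic Values of $g_r(n)$ for Large $r$}\label{large}

Giving each word of a code its own color, and all other $r$-sets a common color, is the case $m=r$ of Proposition~\ref{subst}. For large $r$ this simple coloring is almost optimal.

\begin{theorem}\label{larger}
If $r\ge3$ and $n\ge2r$, then
\[A(n,4,r)<g_r(n)\le\Big(1+\frac{14}{r+1}\Big)A(n,4,r).\]
\end{theorem}

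\begin{proof}
Only the upper bound remains to be shown. In an admissible coloring, call a color {\em heavy} if some $(r+1)$-set has at least $(r+1)/2$ subsets of that color. Suppose that two $r$-sets of different colors share $r-1$ points. Their union spans only these two colors, so one of them is heavy. Hence, choosing one $r$-set of each color that is not heavy gives a code of distance at least four. There are thus at most $A(n,4,r)$ such colors.

Let $\kappa$ be a heavy color. Choose an $(r+1)$-set $Z$ and a subset $W\subseteq Z$ with $|W|\ge(r+1)/2$ such that $Z\setminus\{w\}$ has color $\kappa$ for all $w\in W$. At least $\frac78\binom{r+1}3$ triples $T\subseteq Z$ meet $W$, and for each of them $\kappa$ appears in the link of $Z\setminus T$. Each link has at most $n-r+1$ colors. So the number of heavy colors is at most
\[\frac{8\,(n-r+1)\binom n{r-2}}{7\binom{r+1}3}
=\frac{48\binom nr}{7(r+1)(n-r+2)}
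\le\frac{14}{r+1}\cdot\frac1n\binom nr.\]
The result follows from Theorem~\ref{gs}.
\end{proof}

Using both bounds in Theorem~\ref{gs}, we get the following.

\begin{corollary}
If $r\to\infty$ and $r=o(n)$, then $g_r(n)=(1+o(1))\frac1n\binom nr$.
\end{corollary}

The condition $r\to\infty$ cannot be dropped. For each $r\geq 3$, Keevash's theorem \cite{Keevash} provides some $m>r$ with $D(m,r,r-1)=\binom m{r-1}/r$. Then $g_r(m)>\binom m{r-1}/r$ by Proposition~\ref{subst}. Theorems~\ref{gs}, \ref{limit} and \ref{larger} now give
\[1<r\lambda_r\le1+\frac{14}{r+1}.\]

\section{Conclusion}

The anti-Ramsey number of the $r$-uniform triangle has a limiting density for every $r\geq 3$, and it is asymptotic to $A(n,4,r)$ when $r$ grows and $n\geq 2r$. For triples, the leading coefficient $c$ lies between $0.1909$ and $0.1912$. Its exact value remains open and involves existence questions for designs. For example, a projective plane of order six would give $g_3(43)\ge43\cdot8+1=345$, and hence $c\ge345/1806>0.19102$. Any proof that $c\le0.19102$ would therefore also prove the known fact \cite{BR} that no such plane exists.

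\end{document}
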